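\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algnotext{EndFor}
\algnotext{EndIf}
\algnotext{EndFunction}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Out}{\mathrm{Out}}
\biboptions{square,comma,numbers,sort&compress}

\begin{document}
\begin{frontmatter}

\title{Counting self-avoiding walks on hyperbolic lattices in polynomial and stretched-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives two deterministic algorithms for the exact number $Z_N$ of self-avoiding walks (SAWs) of length $N$ on a periodic lattice of negative curvature. On such lattices, the length-doubling method of Schram, Barkema, and Bisseling takes exponential time, as do all other published methods known to us. We write $Z_N$ as a sum over sets of occupied cells, cut each set in a unique way along a boundary that it rarely touches, and use the symmetry of the lattice to compute each partial sum only once.

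On every periodic lattice in the hyperbolic plane, with or without crossing bonds, we obtain $Z_N$ in time polynomial in $N$. In hyperbolic space of dimension $d\geq 3$, the time is $\exp(O(N^{(d-2)/(d-1)}))$. For the 3D lattice with five cubes around every edge, this is $\exp(O(\sqrt N))$. For flat lattices, such as the simple cubic lattice, we do not improve the known bounds.
\end{abstract}

\end{frontmatter}

\textbf{Algorithm Summary}

\begin{small}
\noindent
\emph{Nature of problem:} Exact enumeration of SAWs on a fixed lattice\\
\emph{Solution method:} Cycle cancellation and recursive cutting along a tree of cells\\
\emph{Restrictions:} The lattice is periodic in hyperbolic space $\mathbb H^d$\\
\emph{Time and memory:} $N^{O(1)}$ for $d=2$, and $\exp(O(N^{(d-2)/(d-1)}))$ for $d\geq3$\\
\emph{Additional comments:} The bounds are proved; the algorithms have not been implemented
\end{small}

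\section{Introduction}

The exact enumeration of self-avoiding walks is a long-standing test of counting methods in statistical physics. A \emph{self-avoiding walk} (SAW) of length $N$ starts at a fixed origin, follows $N$ bonds of a lattice, and visits no site twice. It is the simplest model of a polymer with excluded volume~\cite{madras93}. The number $Z_N$ of these walks satisfies
\begin{equation}
Z_N=\mu^{N+o(N)},
\end{equation}
where the \emph{connective constant} $\mu$ depends on the lattice. Listing the walks is therefore possible only for small $N$.

Faster methods have been developed mostly for flat (Euclidean) lattices. Enting~\cite{enting80} introduced the transfer-matrix method, with which Jensen~\cite{jensen13} reached $N=79$ on the square lattice. On the cubic lattice, Clisby, Liang, and Slade~\cite{clisby07} reached $N=30$ with the lace expansion. Schram, Barkema, and Bisseling~\cite{schram11,schram13} reached $N=36$ by length doubling, which works on any lattice and takes time $(2\mu)^{N/2+o(N)}$. Zbarsky~\cite{zbarsky19} then obtained $\exp(O(\sqrt{N\log N}))$ for flat lattices in two dimensions, and $\exp(O(N^{(d-1)/d}\log N))$ in dimension $d\geq3$.

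All regular tessellations of the plane except three are hyperbolic. SAWs on hyperbolic lattices were enumerated by Swierczak and Guttmann~\cite{swierczak96}, and their asymptotics were studied by Madras and Wu~\cite{madras05} and Panagiotis~\cite{panagiotis19}. Here a walk of length $N$ can reach exponentially many sites, and Zbarsky's method does not apply. Kisfaludi-Bak~\cite{kb20} and Kopczy\'nski~\cite{kop20} showed that a \emph{given} finite hyperbolic graph has small separators, and Nederlof~\cite{nederlof20} showed how to count paths in a given planar graph. Applied to the reachable part of the lattice, these results still give exponential time. The generating function of $Z_N$ is algebraic on tree-like lattices, whose ends are all thin~\cite{lehner20}, but our lattices have a single thick end. We know of no published subexponential algorithm for them.

The aim of this article is to provide one. By a \emph{periodic lattice in $\mathbb H^d$} we mean a connected graph with sites in $\mathbb H^d$ that is invariant under a discrete cocompact group of isometries, with finitely many orbits of sites and bonds. Bonds may cross. Examples are the tessellations $\{p,q\}$ with $(p-2)(q-2)>4$, their versions with further-neighbour bonds, and the 3D honeycombs $\{4,3,5\}$, $\{5,3,4\}$, $\{3,5,3\}$, and $\{5,3,5\}$. We prove that on every such lattice $Z_N$ can be computed exactly, by a deterministic algorithm whose number of bit operations is
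\begin{align}
&N^{O(1)} &&\text{for } d=2, \label{eqn:main2}\\
&\exp\!\big(O(N^{(d-2)/(d-1)})\big) &&\text{for } d\geq3. \label{eqn:main3}
\end{align}
Thus, the exponential cost of length doubling can be removed on these lattices. For flat lattices, including the cubic lattice treated in~\cite{schram13}, our results give no improvement.

Three ingredients come from earlier work. The cancellation of cycles is the supersymmetric representation of SAWs~\cite{mckane80,parisi80,brydges09}, and determinants were used for a similar algorithmic purpose in~\cite{bodlaender15}. The estimate for a random hyperplane in Sec.~\ref{sec:cut} follows~\cite{kb20}. Selecting a unique cut by bisection with additive counters is an idea of Osipov~\cite{osipov26}, who used it on flat grids. Our contribution is a pair of recursions that treat all positions of the walk together, with few subproblems up to symmetry.

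Throughout, the lattice is fixed. The symbol $C$ and the constants in $O(\cdot)$ depend only on the lattice, and $C$ may change from line to line. We assume that $N$ exceeds a suitable constant.

\subsection{Cycle-cancellation formula}

With every site $v$ we associate four generators $b_v,\bar b_v,\psi_v,\bar\psi_v$, each with square zero. The $b$'s commute with everything and the $\psi$'s anticommute with each other. Let $x$ be an ordinary variable. We introduce a factor for every directed bond $u\to v$, an \emph{end} factor for every site $v$, and a \emph{start} factor for the origin $0$:
\begin{equation}
\label{eqn:factors}
1+x(b_u\bar b_v+\psi_u\bar\psi_v),\qquad 1+xb_v,\qquad 1+x\bar b_0 .
\end{equation}
These factors are even in the $\psi$'s, so they commute.

The \emph{contraction} at $v$ is the linear map that acts on a monomial as follows. Move the generators of $v$ to the front. If there are none, do nothing. If they form $\bar b_vb_v$ or $\bar\psi_v\psi_v$, replace them by 1. Otherwise, the result is 0. Contractions at different sites commute, and a factor without generators of $v$ can be taken outside the contraction at $v$. We write $\langle\cdot\rangle$ for the contraction at all sites.

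Let $\Pi$ be a product of finitely many distinct factors~(\ref{eqn:factors}). Suppose that it includes the start factor, and the bond factors and end factor of every SAW of length $N$. Then
\begin{equation}
\label{eqn:cancel}
Z_N=[x^M]\,\langle\Pi\rangle,\qquad M=N+2.
\end{equation}
To see this, expand $\Pi$ and read a barred generator as an arrival and an unbarred one as a departure. A term survives exactly when every site is either unused or has one arrival and one departure of the same kind. It then consists of disjoint directed cycles, each of kind $b$ or $\psi$, and possibly a SAW of kind $b$ from the origin to an end mark. A $b$-cycle contributes the sign $+1$. A $\psi$-cycle contributes $-1$, because
\begin{equation}
\psi_1\bar\psi_2\,\psi_2\bar\psi_3\cdots\psi_n\bar\psi_1=-\bar\psi_1\psi_1\,\bar\psi_2\psi_2\cdots\bar\psi_n\psi_n .
\end{equation}
Summing over the two kinds removes every term with a cycle. What remains is the constant 1 and a term $x^{n+2}$ for each available SAW of length $n$. This proves Eqn.~(\ref{eqn:cancel}). From now on, we compute modulo $x^{M+1}$.

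The product $\Pi$ has exponentially many factors, so it must be evaluated in pieces. The storage of the pieces is described in Sec.~\ref{sec:storage} and the two recursions in Sec.~\ref{sec:algo}. We count the distinct pieces in Sec.~\ref{sec:symmetry} and bound their size in Sec.~\ref{sec:cost}, which completes the proof of~(\ref{eqn:main2}) and~(\ref{eqn:main3}). Section~\ref{sec:conclusions} concludes.

\section{Storing partial counts}
\label{sec:storage}

\subsection{Dividing the lattice into cells}

By Selberg's lemma~\cite{ratcliffe}, the symmetry group has a torsion-free, orientation-preserving subgroup $\Gamma$ of finite index. It acts freely on $\mathbb H^d$, and we call its elements \emph{translations}. Choose one site from every $\Gamma$-orbit, including the origin. The translates of this finite set are the \emph{cells}, and we label them by the elements of $\Gamma$. The origin lies in the cell $e$, the \emph{root}. A finite symmetric generating set of $\Gamma$ defines a word distance between cells. The \emph{level} $\ell(g)$ of a cell $g$ is its word distance from $e$.

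Let $1+t_g$ be the product of the factors of all bonds leaving a site of $g$, the end factors of the sites of $g$, and, for $g=e$, the start factor. A cell \emph{uses} the sites that occur in these factors. There is a constant $\rho\geq1$ such that cells using a common site have word distance at most $\rho$. Every SAW of length $N$ stays on the levels up to $H=\rho N$. We therefore set $t_g=0$ for $\ell(g)>H$, without changing the meaning of `uses'. Equation~(\ref{eqn:cancel}) becomes
\begin{equation}
\label{eqn:cells}
Z_N=[x^M]\sum_A\langle t_A\rangle,\qquad t_A=\prod_{g\in A}t_g ,
\end{equation}
where $A$ runs over sets of cells. We call the cells of $A$ \emph{occupied}. Since $x$ divides every $t_g$, only sets with $|A|\leq M$ contribute.

\subsection{Tree of cells}

We give every cell other than $e$ a parent, which is a neighbour on the previous level. A cell counts as its own ancestor and descendant, and $\cone(g)$ denotes the set of descendants of $g$. Every cell also gets one of finitely many \emph{types}. The type of $g$ determines the generators leading to its children and the types of these children. Hence, it determines $\cone(g)$ up to translation.

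For $d\geq3$, the parent is obtained by deleting the last letter of the lexicographically first shortest word for $g$. Since $\Gamma$ is a hyperbolic group, these words are recognised by a finite automaton~\cite{epstein92}. The type of $g$ is the state of the automaton together with the last $c$ letters of the word. The constant $c$ is fixed in Sec.~\ref{sec:cut}.

For $d=2$, $\Gamma$ is the fundamental group of a closed orientable surface of genus $\gamma\geq2$. Triangulate this surface with a single vertex and take the oriented edges as generators. The Cayley graph is then the triangulation $\{3,q\}$ with $q=12\gamma-6\geq18$. The generators occur in the same cyclic order around every cell.

The levels of this triangulation have the following standard structure (see~\cite{kop20,celinska21}). Every level $h\geq1$ is a cycle, which we orient counterclockwise. A cell on it has one or two neighbours on level $h-1$ and two on level $h$. Its other neighbours form an arc of level $h+1$. The last cell of this arc is the first cell of the arc of the successor, and there are no other overlaps.

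The children of a cell are its arc without the last cell, and the children of $e$ are all cells on level 1. Every cell thus has between 2 and $q$ children. Its type is the generator leading to its parent, together with its number of neighbours on the previous level. An edge joins two consecutive cells, a cell and its child, or a cell and the first child of its successor. This gives two properties.
\begin{itemize}
\item[(P1)] On any common level, the ancestors of two adjacent cells are equal or consecutive.
\item[(P2)] On any common level, the descendants of two adjacent cells together form an arc or the whole level.
\end{itemize}

\subsection{Table data structure}

For a finite set of sites $P$, let $\langle f\rangle_P$ be the contraction of $f$ at all sites outside $P$. We store it as a \emph{table} with at most $16^{|P|}(M+1)$ integer coefficients.

Tables are combined by the following rule. Let $f_1,\ldots,f_m$ be even. Suppose that $P_i$ contains every site of $f_i$ that occurs in another factor or belongs to $P$. Then
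\begin{equation}
\label{eqn:glue}
\langle f_1\cdots f_m\rangle_P=\big\langle\langle f_1\rangle_{P_1}\cdots\langle f_m\rangle_{P_m}\big\rangle_P .
\end{equation}
Indeed, a site of $f_i$ outside $P_i$ has to be contracted, and the other factors can be taken outside that contraction.

Every coefficient that we store is a signed count of choices of at most $M$ terms from $e^{O(N)}$ factors. It therefore has $O(N^2)$ bits.

\section{Algorithms}
\label{sec:algo}

\subsection{Splitting arcs in the hyperbolic plane}
\label{sec:plane}

Let $d=2$ and $Q=q(M+1)$. Given $A$, call a cell \emph{live} if its cone contains an occupied cell, and \emph{dead} otherwise. A level has at most $M$ live cells, so every longer arc contains a dead cell at which we can cut.

Let $I$ be an arc of level $h\geq1$ that has at most $Q$ cells and omits at least two cells of that level. Its \emph{flanks} $l,r$ are the cells just before and just after it. Let $R(I)$ consist of the descendants of $I$ and the cells on earlier levels whose descendants on level $h$ all lie in $I$. The cells of $R(I)$ have level at least $h-\log_2Q$, and $e\notin R(I)$.

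We will need $R(I)$ only when both flanks are dead. Accordingly, let $\Out(I)$ be the set of cells outside $R(I)\cup\cone(l)\cup\cone(r)$. Let $P(I)$ be the set of sites used both by a cell of $R(I)$ and by a cell of $\Out(I)$. We define two tables,
\begin{equation}
F(I)=\sum_{A\subseteq R(I)}\langle t_A\rangle_{P(I)},\qquad
G(I)=\sum_{\substack{A\subseteq R(I)\\ \text{all of $I$ live}}}\langle t_A\rangle_{P(I)} .
\end{equation}
Both equal 1 if $I$ is empty. For $|I|>M$ we have $G(I)=0$.

If $|I|\leq M$, the children of $I$ form an arc $I^+$ with at most $Q$ cells. We have $R(I^+)=R(I)$ and $\Out(I^+)\supseteq\Out(I)$. Hence, $P(I^+)\supseteq P(I)$ and
\begin{equation}
\label{eqn:down}
F(I)=\langle F(I^+)\rangle_{P(I)} .
\end{equation}

A second relation comes from the first dead cell $u$ of $I$. Let $I_{<u}$ and $I_{>u}$ be the parts of $I$ before and after $u$. The set $R(I)$ is the disjoint union of $R(I_{<u})$, $\cone(u)$, $R(I_{>u})$, and the proper ancestors of $u$ in $R(I)$. Let $E(I,u)$ be the product of $1+t_g$ over these ancestors. Then
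\begin{equation}
\label{eqn:split}
F(I)=G(I)+\sum_{u\in I}\big\langle G(I_{<u})\,E(I,u)\,F(I_{>u})\big\rangle_{P(I)} .
\end{equation}
Rule~(\ref{eqn:glue}) applies because $\Out(I_{<u})$ contains $\Out(I)$, $R(I_{>u})$, and the proper ancestors of $u$, and similarly for $I_{>u}$.

Algorithm~\ref{algo:arc} uses Eqn.~(\ref{eqn:split}) in two directions. For a long arc, $G(I)$ vanishes and the equation gives $F(I)$. For a short arc, Eqn.~(\ref{eqn:down}) gives $F(I)$, and $G(I)$ follows by subtraction. Every recursive call is for a shorter arc on the same level or for an arc on the next level, so the recursion ends.

\begin{algorithm}
\caption{Recursive computation of the tables $F(I),G(I)$ of an arc on level $h$}\label{algo:arc}
\begin{algorithmic}[1]
\Function{Arc}{$I$}
\If{$I$ is empty} \State \Return $(1,1)$ \EndIf
\If{$h>H+\log_2Q$} \State \Return $(1,0)$ \Comment{$t_g=0$ throughout $R(I)$} \EndIf
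\State $S\gets\sum_{u\in I}\langle G(I_{<u})E(I,u)F(I_{>u})\rangle_{P(I)}$ \Comment{recursive calls}
\If{$|I|>M$} \State \Return $(S,0)$ \EndIf
\State $F\gets\langle F(I^+)\rangle_{P(I)}$ \Comment{recursive call}
\State \Return $(F,F-S)$
\EndFunction
\end{algorithmic}
\end{algorithm}

To start the computation, take the first level with at least $M+2$ cells. Its cells $s_1,\ldots,s_n$ satisfy $n\leq Q$, and at least two of them are dead. Let $s_i$ be the first dead cell and $s_j$ the last. Let $E_{ij}$ be the product of $1+t_g$ over all cells that are a proper ancestor of $s_i$ or $s_j$. The same argument as for Eqn.~(\ref{eqn:split}) turns Eqn.~(\ref{eqn:cells}) into
\begin{equation}
\label{eqn:top}
Z_N=[x^M]\sum_{i<j}\big\langle G(s_{j+1},\ldots,s_n,s_1,\ldots,s_{i-1})\,E_{ij}\,F(s_{i+1},\ldots,s_{j-1})\big\rangle .
\end{equation}

\subsection{Choosing a cut in higher dimensions}
\label{sec:cut}

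Let $d\geq3$, $k=d-1$, and $\alpha=1-1/k=(d-2)/(d-1)$. We identify a cell $g$ with the image of a fixed base point under $g$, and we write $\delta$ for the hyperbolic distance. We need the following standard facts~\cite{bridson99,ratcliffe}.
\begin{itemize}
\item[(F1)] For some $K\geq1$, the distance $\delta$ between two cells lies between $1/K$ and $K$ times their word distance.
\item[(F2)] For some $\sigma$, every segment of a branch of the tree lies within Hausdorff distance $\sigma$ of the geodesic with the same end points (Morse lemma).
\item[(F3)] If two cells have word distance at most $\rho$, their ancestors on any common level have distance at most $C$.
\item[(F4)] A ball of radius $s$ contains at most $Ce^{ks}$ cells. At most $Ce^{(k-1)s}$ of them lie within a fixed distance of a given hyperplane.
\item[(F5)] Each side of a geodesic triangle lies within distance 1 of the union of the other two.
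\end{itemize}

Let $v$ be a cell with $\ell(v)\geq c$, and let $p$ be its ancestor on level $\ell(v)-c$. Use the upper half-space model, with height coordinate $y_d$ and Euclidean norm $\|y\|$. Place $v$ at $(0,\ldots,0,1)$ and $p$ at $(0,\ldots,0,Y)$, where $Y=e^{\delta(p,v)}\geq e^{c/K}$. Let $a=\lceil e^{\sigma+1}\rceil$, and take $c$ so large that $Y\geq2(a+1)$. The half-balls of radius between $a$ and $a+1$ approximate $\cone(v)$ in the following sense.
\begin{itemize}
\item[(G1)] Every $y\in\cone(v)$ has $\|y\|\leq a$.
\item[(G2)] If a cell $y$ has $\ell(y)\geq\ell(v)$ and $\|y\|\leq a+1$, then its ancestor on level $\ell(v)$ is within a constant word distance $r_0$ of $v$.
\end{itemize}
If (G1) failed, the geodesic from $p$ to $y$ would lie in the convex set $\{z:\|z\|\geq a\}$. This set has distance $\ln a>\sigma$ from $v$, which contradicts (F2).

For (G2), note that the geodesic from $p$ to $y$ stays within Euclidean distance $a+1$ of the vertical axis. Its point $z$ with $\|z\|=2(a+1)$ therefore has $z_d\geq\sqrt3(a+1)$. Thus $\delta(z,v)\leq C_1$, where $C_1$ depends only on $a$. By (F1) and (F2), the geodesic from $e$ to $p$ has distance at least $c/K-\sigma$ from $v$. We fix $c$ so large that this exceeds $C_1+1$. By (F5), $z$ then lies within distance 1 of the geodesic from $e$ to $y$. Hence, $v$ lies within $C_1+1+\sigma$ of an ancestor of $y$. The level of that ancestor differs from $\ell(v)$ by a bounded amount, and (G2) follows.

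We now define the cuts with centre $v$. They apply to cells $g$ whose ancestor on level $\ell(v)$ lies within a bounded distance of $v$. Let $L=\lceil2K\ln M\rceil$, and call $g$ \emph{deep} if $\ell(g)\geq\ell(v)+L$. For a deep cell, let $\hat g$ be its ancestor on level $\ell(v)+L$. For other cells, let $\hat g=g$. By (F1), a deep cell satisfies
\begin{equation}
\label{eqn:deep}
e^{\delta(v,\hat g)}\geq M^2 .
\end{equation}
Choose $J=O(\log M)$ such that $e^{\delta(v,\hat g)}\leq2^J$ for all the cells considered. The possible \emph{thresholds} are $\tau=a+i2^{-J}$ with $1\leq i\leq2^J$.

A cell $g$ is \emph{inside} the cut $(v,\tau)$ if $\|\hat g\|<\tau$, and \emph{outside} otherwise. By (F3), there is a constant $\kappa$ such that $\delta(\hat g,\hat g')\leq\kappa$ whenever $g$ and $g'$ use a common site. We take $\sinh\kappa$ to be an integer. The \emph{wall} $W_\tau$ consists of the cells $g$ for which $\hat g$ lies within $\kappa$ of the hyperplane $\|y\|=\tau$. Thus, if an inside cell and an outside cell use a common site, both are in the wall.

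For a set $A$ of at most $M$ cells, define the \emph{cost} of the cut by
\begin{equation}
\label{eqn:cost}
\mathrm{cost}(\tau)=\sum_{g\in A\cap W_\tau}\lambda(g),\qquad
\lambda(g)=\big\lceil M^{-1/k}e^{\delta(v,\hat g)}\big\rceil .
\end{equation}
To estimate its average over $\tau$, we use the formulas
\begin{equation}
\label{eqn:formulas}
\sinh\delta\big(y,\{\|z\|=\tau\}\big)=\frac{\big|\,\|y\|^2-\tau^2\big|}{2\tau y_d},\qquad
\cosh\delta(v,y)=\frac{\|y\|^2+1}{2y_d}.
\end{equation}
If $y$ is within $\kappa$ of the hyperplane, then $\|y\|\leq C$ and
\[
\big|\,\|y\|-\tau\big|\leq Cy_d\leq Ce^{-\delta(v,y)} .
\]
By the choice of $J$, a cell $g$ is therefore in the wall for at most a fraction $Ce^{-\delta(v,\hat g)}$ of the thresholds. By (F4), the $i$-th nearest cell $g$ to $v$ has $e^{-\delta(v,g)}\leq Ci^{-1/k}$. Together with Eqn.~(\ref{eqn:deep}), this bounds the average cost by
\begin{equation}
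C\sum_{g\in A}\big(e^{-\delta(v,\hat g)}+M^{-1/k}\big)\leq C\Big(\sum_{i=1}^Mi^{-1/k}+M^{-1}+M^\alpha\Big)\leq w,
\end{equation}
where $w$ is a fixed constant times $M^\alpha$. We may assume $w<M$. A deep cell has $\lambda(g)\geq M$, so \emph{a wall of cost at most $w$ contains no deep occupied cell}.

Each set $A$ selects one threshold by bisection, as in~\cite{osipov26}. Divide the list of thresholds into two halves, keep the half with the smaller total cost (the first half in case of a tie), and repeat. The average cost never increases, so the selected threshold has cost at most $w$.

For a given $\tau$, the $2J$ totals of the halves on the way to $\tau$ are the \emph{counters} of the cut $(v,\tau)$. They decide whether $A$ selects $\tau$, and one of them is $\mathrm{cost}(\tau)$. Each counter is an integer of size $M^{O(1)}$. It is a sum over $g\in A$ of a term that depends only on $\hat g$.

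\subsection{Splitting regions in higher dimensions}
\label{sec:regions}

A \emph{region} is given by a level $h\geq c$, a set $U$ of cells on that level, and a list of cuts $(v,\tau)$ with $h-L<\ell(v)\leq h$. Some of the listed cuts have a prescribed side. The region $R$ consists of the descendants of $U$ that lie on all prescribed sides. The word diameter of $U$ will always be at most $2\max(c,r_0)$. The initial region has $h=c$, all cells of that level as $U$, and an empty list.

A set $A\subseteq R$ is \emph{admissible} if $|A|\leq M$ and every listed cut has cost at most $w$ for $A$. We record two pieces of information about such a set.
\begin{itemize}
\item Its \emph{profile} $\pi$ consists of the numbers $|A\cap\cone(u)|$ for $u\in U$ and the counters of all listed cuts.
\item Its \emph{boundary} $B$ consists of the cells of $A$ that lie on the levels $h,\ldots,h+\rho-1$ or in the wall of a listed cut.
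\end{itemize}
Let $V(B)$ be the set of sites used by $B$. The tables of the region are
\begin{equation}
T(R,\pi,B)=\sum_A\langle t_A\rangle_{V(B)},
\end{equation}
summed over the admissible sets with profile $\pi$ and boundary $B$.

To split the region, let $v_1,\ldots,v_m$ be the children of the cells of $U$, so that $m\leq C$. Given thresholds $\tau_1,\ldots,\tau_m$, let $R_i$ be the set of cells of $R$ beyond level $h$ that are inside $(v_i,\tau_i)$ and outside $(v_j,\tau_j)$ for all $j<i$. By (G1), the sets $R_i$ partition the part of $R$ beyond level $h$.

Each $R_i$ is a region on level $h+1$. We add the $m$ new cuts to the list and drop the cuts with $\ell(v)+L=h+1$. For a dropped cut, all cells of $R_i$ are deep, so their side depends only on their ancestor on level $h+1$. By (G2), we can thus take as $U_i$ those $v_j$ that are within word distance $r_0$ of $v_i$ and lie on the prescribed sides of the dropped cuts. Empty regions are ignored.

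Let $A$ be admissible for $R$, and let $A_0$ be its part on level $h$. The set $A\setminus A_0$ selects a unique threshold $\tau_i$ for every centre $v_i$. The sets $A_i=A\cap R_i$ are then admissible for $R_i$, because costs do not increase when cells are removed. Conversely, admissible sets $A_i\subseteq R_i$ and a set $A_0$ arise in this way exactly when their union is admissible and the new counters select $\tau_1,\ldots,\tau_m$.

These conditions, and the profile of the union, can be read off from $A_0$ and the profiles $\pi_i$ of the $A_i$. Indeed, all entries are additive. The contribution of $A_i$ to a counter of a dropped cut is determined by the numbers $|A_i\cap\cone(u)|$, $u\in U_i$.

It remains to check the conditions of rule~(\ref{eqn:glue}). Let $B_i$ be the boundary of $A_i$, and let $g\in A_i$.
\begin{itemize}
\item If $g$ shares a site with a cell of $A_0$, then $\ell(g)\leq h+\rho$, so $g\in B_i$.
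\item If $g$ shares a site with a cell of $A_j$, where $j\geq1$ and $j\neq i$, then the new cut with index $\min(i,j)$ separates the two cells. Hence, $g$ lies in its wall and $g\in B_i$.
\item If $g$ belongs to the boundary $B$ of $A$, then $g\in B_i$. The only case to exclude is that $g$ lies in the wall of a dropped cut. Then $g$ would be deep, and $A$ would not be admissible.
\end{itemize}
So $V(B_i)$ contains every site of $A_i$ that is used by the rest of $A$ or belongs to $V(B)$. Moreover, $B$ is determined by $A_0,B_1,\ldots,B_m$. This proves that Algorithm~\ref{algo:region} computes the tables of $R$.

\begin{algorithm}
\caption{Recursive computation of all tables of a region $R$ on level $h$}\label{algo:region}
\begin{algorithmic}[1]
\Function{Region}{$R$}
\If{$h>H$} \State \Return the table 1, for $A=\emptyset$ \Comment{all other tables vanish} \EndIf
\ForAll{thresholds $\tau_1,\ldots,\tau_m$}
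  \State form $R_1,\ldots,R_m$ and call \Call{Region}{$R_i$} for each
  \ForAll{$A_0\subseteq R$ on level $h$ and stored pairs $(\pi_i,B_i)$, $1\leq i\leq m$}
    \If{the union is admissible and selects $\tau_1,\ldots,\tau_m$}
      \State compute its profile $\pi$ and boundary $B$
      \State add $\big\langle t_{A_0}\prod_iT(R_i,\pi_i,B_i)\big\rangle_{V(B)}$ to $T(R,\pi,B)$
    \EndIf
  \EndFor
\EndFor
\State \Return all tables $T(R,\pi,B)$
\EndFunction
\end{algorithmic}
\end{algorithm}

In the initial region $R^*$, every set of at most $M$ cells is admissible. A cell of $R^*$ that shares a site with a cell on an earlier level than $c$ has level at most $c+\rho-1$. Hence,
\begin{equation}
Z_N=[x^M]\sum_{\pi,B}\Big\langle T(R^*,\pi,B)\prod_{\ell(g)<c}(1+t_g)\Big\rangle .
\end{equation}

\section{Exploiting symmetry}
\label{sec:symmetry}

As written, both algorithms make exponentially many calls. However, a translation $f$ maps $t_g$ to $t_{fg}$ whenever $g$ and $fg$ are different from the root and lie on the same level. If $f$ maps one subproblem to another on the same level, it therefore maps the tables of the first to those of the second. We describe each subproblem relative to a nearby cell, and we compute its tables only once for each description.

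For $d=2$, let $j_0=\lceil\log_2(Q+2)\rceil$. There are only $M^{O(1)}$ arcs on the levels $h\leq j_0$. Now let $I$ be an arc on a level $h>j_0$. Every cell on level $h-j_0$ has between $2^{j_0}$ and $q^{j_0}$ descendants on level $h$. The arc and its flanks thus descend from at most two consecutive cells on level $h-j_0$. The cones of these cells contain $R(I)$.

We describe $I$ by $h$, the types of these cells, the generator joining them, and the positions of the flanks among their descendants. This determines $R(I)$, $\cone(l)$, and $\cone(r)$ up to a common translation, and hence also $P(I)$. It also determines the descriptions of $I^+$, $I_{<u}$, and $I_{>u}$. The number of descriptions is
\begin{equation}
\label{eqn:classes2}
O(Hq^{2j_0})=M^{O(1)} .
\end{equation}

For $d\geq3$, choose a reference cell $u_0\in U$. We describe a region by $h$, the types of the cells of $U$ and their positions relative to $u_0$, and the list of cuts. The list has $O(L)$ entries, since each level adds a bounded number. For each cut we store $\ell(v)$, $\tau$, the prescribed side, and words of length $O(L)$ for $u_0^{-1}v$ and $u_0^{-1}p$.

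For every listed cut and every descendant $g$ of $U$, the cell $\hat g$ is again a descendant of $U$, because $\ell(v)+L>h$. The description thus determines the region, its walls, and its counters up to translation. It also determines the regions $R_i$, since the type of $v_i$ contains the last $c$ letters needed to locate its cell $p$.

A description takes $O(\log^2M)$ bits, and a profile takes $O(LJ\log M)$ bits. The number of pairs of a description and a profile is therefore at most
\begin{equation}
\label{eqn:classes3}
\exp(O(\log^3M)) .
\end{equation}
It is essential here that cuts are dropped after $L$ levels. Otherwise, a region would have to remember its whole history.

\section{Time and memory requirements}
\label{sec:cost}

For $d=2$, we show that
\begin{equation}
\label{eqn:ports}
|P(I)|=O(\log M).
\end{equation}
Let $g\in R(I)$ and $g'\in\Out(I)$ use a common site. They are joined by a path of at most $\rho$ edges in the triangulation.

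Suppose first that $\ell(g)\geq h+2\rho$. The whole path then lies on levels at least $h+\rho$. By (P1), the ancestors of $g$ and $g'$ on level $h+\rho$ are at most $\rho$ positions apart. But they are separated in one direction by the descendants of $l$ and in the other by those of $r$. Each group has at least $2^\rho>\rho$ cells, which is a contradiction. Thus $\ell(g)<h+2\rho$.

Let $(g_1,g_2)$ be the first edge of the path that leaves $R(I)$. If both cells have level at least $h$, then by (P1) the cell $g_2$ descends from a flank, and it is within word distance $3\rho$ of that flank. Otherwise, both have level at most $h$. By (P2), their descendants on level $h$ include a flank, which must descend from $g_2$. Moreover, $\ell(g_2)\geq h-\log_2Q-1$. In both cases, $g$ is within word distance $4\rho$ of an ancestor of $l$ or $r$ whose level is at least $h-\log_2Q-1$. There are $O(\log M)$ such ancestors, which proves Eqn.~(\ref{eqn:ports}).

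The factors $E(I,u)$ and $E_{ij}$ also involve $O(\log M)$ sites. Every table and every product in Eqns.~(\ref{eqn:down})--(\ref{eqn:top}) therefore has size $16^{O(\log M)}=M^{O(1)}$. The cells needed in one call lie in a ball of radius $O(\log M)$, which we can construct explicitly in polynomial time. With Eqn.~(\ref{eqn:classes2}), this proves the bound~(\ref{eqn:main2}).

For $d\geq3$, a table with boundary $B$ has at most $\Theta^{|B|}(M+1)$ coefficients, for a constant $\Theta$. We show that, for every region,
\begin{equation}
\label{eqn:size}
\sum_B\Theta^{|B|}\leq\exp(O(M^\alpha)),
\end{equation}
where the sum runs over the boundaries of admissible sets.

Consider a listed cut $(v,\tau)$ of \emph{age} $j=h-\ell(v)$. Let $\mathcal Y$ be the set of cells of $R$ that are in its wall and are not deep. The occupied wall cells form a set $S\subseteq\mathcal Y$ with $\sum_{g\in S}\lambda(g)\leq w$. For $g\in\mathcal Y$, write $s(g)=\delta(u_0,g)$.

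The ancestor of $g$ on level $\ell(v)$ is within bounded distance of $v$, because both were children of the same set $U$ when the cut was made. Its ancestor on level $h$ is within bounded distance of $u_0$. By (F1) and (F2),
\begin{equation}
\delta(v,g)\geq s(g)+j/K-C .
\end{equation}
Put $\beta=e^{-j/(2K)}$ and $r=(\ln M)/k-j/(2K)$. Then $\beta\lambda(g)\geq e^{s(g)-r-C}$. The cells of $\mathcal Y$ lie within $\kappa$ of a hyperplane, so (F4) gives
\begin{equation}
\sum_{g\in\mathcal Y}e^{-\beta\lambda(g)}\leq C\sum_{n\geq0}e^{(k-1)n}\exp(-e^{n-r-C})\leq Ce^{(k-1)r}\leq C\beta M^\alpha .
\end{equation}
The last step uses $k\geq2$. Summing over the possible sets $S$, we obtain
\begin{equation}
\sum_S\Theta^{|S|}\leq e^{\beta w}\prod_{g\in\mathcal Y}\big(1+\Theta e^{-\beta\lambda(g)}\big)\leq\exp\big(Ce^{-j/(2K)}M^\alpha\big).
\end{equation}
A boundary is the union of one such set for each listed cut and a bounded number of cells on the first $\rho$ levels. There are boundedly many cuts of each age. The exponents therefore form a geometric series in $j$, which proves Eqn.~(\ref{eqn:size}).

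One call of Algorithm~\ref{algo:region} tries $M^{O(1)}$ tuples of thresholds and combines the tables of a bounded number of regions. Its own cost is thus polynomial in the quantities~(\ref{eqn:classes3}) and~(\ref{eqn:size}).

The geometric tests can be carried out exactly. For $d\geq3$, the group $\Gamma$ is locally rigid, so it is conjugate to a group of Lorentz matrices with algebraic entries~\cite{raghunathan72}. We take an algebraic base point. The quantities $\|y\|^2$ and $y_d$ follow from Eqn.~(\ref{eqn:formulas}) and the analogous formula $\cosh\delta(p,y)=(\|y\|^2+Y^2)/(2Yy_d)$. Every test then compares algebraic numbers of bounded degree, obtained from products of $O(L)$ fixed matrices, and this takes polynomial time. Since $\log^3M=O(M^\alpha)$, the bound~(\ref{eqn:main3}) follows.

The memory used by either algorithm obeys the same bound as its running time. Table~\ref{tbl:time} compares our bounds with the earlier ones.

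\begin{table}
\centering
\small
\begin{tabular}{lll}
\hline
Lattice & Earlier bound & This article\\
\hline\hline
$\mathbb H^2$, e.g.\ $\{7,3\}$, $\{4,5\}$ & $(2\mu)^{N/2+o(N)}$ \cite{schram13} & $N^{O(1)}$\\
$\mathbb H^3$, e.g.\ $\{4,3,5\}$ & $(2\mu)^{N/2+o(N)}$ \cite{schram13} & $\exp(O(\sqrt N))$\\
$\mathbb H^d$, $d\geq4$ & $(2\mu)^{N/2+o(N)}$ \cite{schram13} & $\exp(O(N^{(d-2)/(d-1)}))$\\
Flat, $d=2$ & $\exp(O(\sqrt{N\log N}))$ \cite{zbarsky19} & no improvement\\
Flat, $d\geq3$ & $\exp(O(N^{(d-1)/d}\log N))$ \cite{zbarsky19} & no improvement\\
\hline
\end{tabular}
\caption{Asymptotic time for computing $Z_N$ exactly. For the hyperbolic lattices, the earlier bound shown is that of length doubling.}
\label{tbl:time}
\end{table}

\section{Conclusion and future work}
\label{sec:conclusions}

We have given two exact algorithms for counting SAWs on periodic hyperbolic lattices. The first runs in polynomial time in two dimensions. Among the regular tessellations of the plane, this leaves only the square, triangular, and honeycomb lattices without a known polynomial-time count. The second runs in time $\exp(O(N^{(d-2)/(d-1)}))$ in dimension $d\geq3$. Its exponent has the same order as the separators of a single $N$-site graph in $\mathbb H^d$~\cite{kb20}, although the algorithm sums over all walks at once.

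Both algorithms rest on the fact that a set of $N$ cells can be cut along a boundary that it touches only within $O(\log N)$ levels of the place where the cut is made. This property comes from the negative curvature and has no counterpart on a flat lattice.

The constants in our bounds are large, because we passed to a torsion-free group and made no attempt to keep the walls thin. An implementation for a specific tessellation should use the levels of that tessellation directly, and it remains to be seen at which length it would overtake length doubling. Further questions are whether the higher-dimensional algorithm can work in polynomial memory, and whether the method extends to lattices whose unit cell is not compact.

\end{document}
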